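\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Cen}{\mathrm{Cen}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title[Tensor decomposition from the spectral theorem]{Orthogonal and
unitary tensor decomposition from the spectral theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boralevi, Draisma, Horobe\c{t} and Robeva proved that orthogonal
decomposability of ordinary, symmetric and alternating tensors, real or
complex, is characterised by equations of degree at most four. We give a
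short proof of their theorem, with the same degrees in all six cases,
using nothing deeper than the spectral theorem. All orders and both
fields are treated together.

The main new ingredient concerns alternating tensors. We write down a
family of matrices, cubic in the tensor, and ask that they lie in its
centroid. Either these matrices split the tensor into two orthogonal
pieces, or they are all scalar, and then a trace computation shows that
the tensor is a single wedge product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

The singular value decomposition writes a matrix as a sum of rank-one
matrices with mutually orthogonal row spaces and mutually orthogonal
column spaces. Few tensors of order $d\geq 3$ have a decomposition of this
kind, and Boralevi, Draisma, Horobe\c{t} and Robeva \cite{BDHR} found
equations that recognise those that do. The purpose of this paper is to
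give a simpler proof of their result.

Throughout, $K$ is $\RR$ or $\CC$, and $V,V_1,\ldots,V_d$ are
finite-dimensional $K$-spaces with positive-definite inner products
$(\cdot|\cdot)$. Over $\CC$ these are Hermitian and linear in the first
argument. We write $\Sym_d(V)$ and $\Alt_d(V)$ for the spaces of symmetric
and alternating tensors in $V^{\otimes d}$, and we put
$v_1\wedge\cdots\wedge v_d:=\sum_{\pi\in S_d}\operatorname{sgn}(\pi)\,
v_{\pi(1)}\otimes\cdots\otimes v_{\pi(d)}$. In the following definitions,
taken from \cite{BDHR}, the word {\em odeco} is used over $\RR$ and the
word {\em udeco} over $\CC$.

\begin{de}
The {\em odeco/udeco} tensors in $V_1\otimes\cdots\otimes V_d$ are the
sums $\sum_{i=1}^k v_{i1}\otimes\cdots\otimes v_{id}$ in which all
$v_{ij}$ are nonzero and $v_{ij}\perp v_{lj}$ whenever $i\neq l$.
\end{de}

\begin{de}
The {\em symmetrically odeco/udeco} tensors in $\Sym_d(V)$ are the sums
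$\sum_{i=1}^k\pm v_i^{\otimes d}$ in which all $v_i$ are nonzero and
$v_i\perp v_l$ whenever $i\neq l$.
\end{de}

\begin{de}
The {\em alternatingly odeco/udeco} tensors in $\Alt_d(V)$ are the sums
$\sum_{i=1}^k v_{i1}\wedge\cdots\wedge v_{id}$ in which all $kd$ vectors
are nonzero and mutually orthogonal.
\end{de}

\begin{thm}[Main Theorem, \cite{BDHR}]
Let $d\geq 3$. Each of the six sets just defined is a real algebraic
variety, cut out by polynomials of the following degrees.
\begin{center}
\upshape
\begin{tabular}{|l||c|c|}
\hline
 & odeco ($K=\RR$) & udeco ($K=\CC$)\\
\hline\hline
symmetric & $2$ & $3$\\
\hline
ordinary & $2$ & $3$\\
\hline
alternating & $2$ and $4$ & $3$ and $4$\\
\hline
\end{tabular}
\end{center}
\end{thm}

\begin{re}
We add three comments.
\begin{enumerate}
\item Over $\CC$, our equations are polynomials in the coordinates of the
tensor and their conjugates. Their real and imaginary parts are the real
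polynomials of the theorem.

\item The proof in \cite{BDHR} consists of six arguments in order three,
followed by three reductions to that order. The former use the structure
of simple associative algebras, Hopf's theorem on commutative division
algebras and the classification of compact Lie algebras. The latter use
flattenings, uniqueness of the decomposition, and tangent spaces to
manifolds of decomposable tensors. None of these is needed here.

\item In \cite{BDHR} the equations are named after identities of an
algebra attached to a three-tensor. In order three we recover these
characterisations too, and the Casimir identity turns out to be
superfluous. For alternating tensors of higher order we give equations
directly, rather than pulling them back from order three.
\end{enumerate}
\end{re}

Section~\ref{sec:Background} contains two standard consequences of the
spectral theorem, with proofs, and an account of earlier work. The Main
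Theorem is proved in Section~\ref{sec:Arbitrary}.
Section~\ref{sec:Three}, on which that proof does not depend, compares our
equations with the identities of \cite{BDHR}, and
Section~\ref{sec:Concluding} raises two questions.

\section{Background}\label{sec:Background}

Call a linear space $\cS$ of $m\times n$-matrices over $K$ {\em
commutative} if all $A,B,C\in\cS$ satisfy
\begin{align}
AB^T=BA^T \quad\text{and}\quad A^TB&=B^TA &&\text{if } K=\RR,
\label{eq:R}\\
AB^*C&=CB^*A &&\text{if } K=\CC. \label{eq:C}
\end{align}
Here $*$ is the conjugate transpose. Identity \eqref{eq:C} then holds over
$\RR$ as well, because \eqref{eq:R} gives $AB^TC=BA^TC=BC^TA=CB^TA$.

\begin{lm}\label{lm:SVD}
If $\cS$ is commutative, then there are orthonormal vectors
$u_1,\ldots,u_k\in K^m$ and orthonormal vectors $v_1,\ldots,v_k\in K^n$
such that $\cS\subseteq\langle u_1v_1^T,\ldots,u_kv_k^T\rangle$.
\end{lm}

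\begin{proof}
We use induction on $m+n$ and may assume $\cS\neq\{0\}$. For $A,C\in\cS$
we have $(AA^*)C=C(A^*A)$, so $C$ maps the $\mu$-eigenspace of $A^*A$ into
the $\mu$-eigenspace of $AA^*$. Suppose that for some $A$ these two
matrices have, between them, more than one eigenvalue. In orthonormal
eigenbases all $C\in\cS$ are then block diagonal, with one (possibly
empty) block for each $\mu$, and we apply the induction hypothesis to each
block.

Otherwise $m=n$ and every element of $\cS$ is a scalar multiple of a
unitary matrix. Fix a unitary $B\in\cS$ and let $A\in\cS$. The matrix
$AB^*$ has an eigenvalue $c\in K$; over $\RR$ this is because it is
symmetric. Then $A-cB\in\cS$ is singular, hence zero. So $\cS$ is spanned
by $B=\sum_i(Be_i)e_i^T$.
\end{proof}

The {\em centroid} $\Cen(T)$ of $T\in\Alt_d(V)$ is the $K$-space of linear
maps $X:V\to V$ such that applying $X$ to the first factor of $T$ has the
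same result as applying it to the second. We say that $T$ {\em splits} if
$V$ is the orthogonal direct sum of nonzero subspaces $V',V''$ such that
$T=T'+T''$ with $T'\in\Alt_d(V')$ and $T''\in\Alt_d(V'')$. The tensors
$T'$ and $T''$ are allowed to be zero.

\begin{lm}\label{lm:Schur}
If $T$ does not split, then every self-adjoint $X\in\Cen(T)$ is scalar.
\end{lm}

\begin{proof}
Choose an orthonormal basis of eigenvectors of $X$, with eigenvalues
$\mu_a$. The coordinates of $T$ satisfy
$(\mu_{a_1}-\mu_{a_2})\,t_{a_1\ldots a_d}=0$. Since $T$ is alternating,
$t_{a_1\ldots a_d}\neq0$ implies $\mu_{a_1}=\cdots=\mu_{a_d}$. If $X$ were
not scalar, an eigenspace and its orthogonal complement would therefore
split $T$.
\end{proof}

Neither lemma is new. Simultaneous singular value decomposition goes back
to Eckart and Young \cite{EY}; see \cite{Gibson,MM} for families of
matrices. The relation between the centroid, or centre, and direct sum
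decompositions is due to Harrison \cite{Harrison} for symmetric forms.
Huang, Lu, Ye and Zhang apply it to the diagonalisation of symmetric
tensors \cite{HLYZ1} and develop it for multilinear forms \cite{HLYZ2}.

The quadrics for symmetrically odeco tensors were found by Robeva
\cite{Robeva}. The closest precedent for our treatment of ordinary and
symmetric tensors is the work of Koiran \cite{Koiran}, who reproved these
two cases of the Main Theorem for real $n\times n\times n$-tensors by
diagonalising slices simultaneously. His equations are \eqref{eq:R}. We
follow this idea and add a short argument with rank-one slices, which
covers all orders, all formats and both fields. Slices of complex tensors
have also been used to study multipartite Schmidt decompositions; see for
instance \cite{Kumar}.

For the alternating row of the table we know of no complete proof other
than that in \cite{BDHR}. Over $\RR$ and for $d\geq4$, Nagy \cite{Nagy}
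proved, using the theory of Berger algebras, that the quadrics of
Figueroa-O'Farrill and Papadopoulos \cite{FP} already suffice; these are
our equations \eqref{eq:J1}. We do not use his theorem. From \cite{BDHR}
we keep the plan of reducing to a tensor that does not split. Moreover,
the Casimir identity of that paper says that one particular operator,
quadratic in $T$, lies in the centroid. That operator cannot distinguish
terms of equal norm, whereas the cubic operators below can. When $T$ is
the structure tensor of a Lie algebra, our operators are, up to sign, the
values of the standard polynomial of degree three on
$\ad u,\ad v,\ad w$. They are thus related to the central polynomials
studied by Razmyslov; see \cite{KR}.

\section{Tensors of arbitrary order}\label{sec:Arbitrary}

In this section $d\geq3$ and $K\in\{\RR,\CC\}$ are arbitrary. To {\em
contract} a tensor with a vector $x$ in some factor is to apply
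$(\cdot|x)$ to that factor.

\subsection{Ordinary tensors}

Fix orthonormal bases of the $V_j$, and identify
$u\otimes v\in V_1\otimes V_j$ with the matrix $uv^T$. For
$T\in V_1\otimes\cdots\otimes V_d$ and $j\geq2$, let
$\cS_j\subseteq V_1\otimes V_j$ be the span of the {\em slices} obtained
by contracting $T$ with vectors in all factors except the first and the
$j$-th.

\begin{lm}\label{lm:Ord}
If $T$ is odeco/udeco, then $\cS_2,\ldots,\cS_d$ are commutative.
\end{lm}

\begin{proof}
For each $j$ there are matrices $P,Q$ with orthonormal columns such that
every element of $\cS_j$ has the form $PDQ^T$ with $D$ diagonal. Diagonal
matrices commute, and \eqref{eq:R} or \eqref{eq:C} follows.
\end{proof}

\begin{prop}\label{prop:Ord}
Conversely, if $\cS_2,\ldots,\cS_d$ are commutative, then $T$ is
odeco/udeco.
\end{prop}

\begin{proof}
Lemma~\ref{lm:SVD}, applied to $\cS_2$, gives
\[ T=\sum_{i=1}^k u_i\otimes v_i\otimes T_i, \qquad
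T_i\in V_3\otimes\cdots\otimes V_d, \]
with orthonormal $u_i$ and orthonormal $v_i$. We discard the terms with
$T_i=0$. For $j\geq3$ let $W_{ij}\subseteq V_j$ be spanned by the
contractions of $T_i$ in all its factors other than $V_j$. Then
$T_i\in W_{i3}\otimes\cdots\otimes W_{id}$, so it suffices to show that
$W_{1j},\ldots,W_{kj}$ are mutually orthogonal lines.

Contracting $T$ with $v_i$ in the second factor leaves $u_i\otimes T_i$.
So for nonzero $w\in W_{ij}$ and $z\in W_{lj}$, both $A=u_iw^T$ and
$B=u_lz^T$ lie in $\cS_j$. The identity $AB^*B=BB^*A$ reads
\[ (w|z)\,u_iz^T=(z|z)(u_i|u_l)\,u_lw^T. \]
For $i\neq l$ this says that $w\perp z$, and for $i=l$ it says that $w$ is
a multiple of $z$.
\end{proof}

\begin{proof}[Proof of the Main Theorem for ordinary tensors]
The identities \eqref{eq:R} and \eqref{eq:C} are linear or semilinear in
each matrix. Hence it is enough to impose them on the slices obtained from
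basis vectors, whose entries are coordinates of $T$. This gives equations
of degree $2$ over $\RR$ and of degree $3$ over $\CC$.
\end{proof}

\subsection{Symmetric tensors}

\begin{proof}[Proof of the Main Theorem for symmetric tensors]
We restrict the equations just found to $\Sym_d(V)$. They hold for
symmetrically odeco/udeco tensors. Conversely, if $T\in\Sym_d(V)$
satisfies them, then it has an ordinary orthogonal decomposition
$T=\sum_i v_{i1}\otimes\cdots\otimes v_{id}$. Fix $i$ and $j\geq2$, and
contract $T$ with $v_{il}$ in the $l$-th factor for every $l\neq1,j$. As
$d\geq3$, only the $i$-th term survives, and we obtain a nonzero multiple
of $v_{i1}\otimes v_{ij}$. This matrix is symmetric because $T$ is, so
$v_{ij}\in Kv_{i1}$. Thus $T=\sum_i\lambda_iv_{i1}^{\otimes d}$, and each
$\lambda_i$ is, up to sign, a $d$-th power in $K$.
\end{proof}

\subsection{Alternating tensors}

We regard $\Alt_d(V)$ as the degree-$d$ part of the exterior algebra of
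$V$. Let $e_1,\ldots,e_n$ be an orthonormal basis of $V$, and give the
exterior algebra the usual inner product, for which the monomials
$e_{a_1}\wedge\cdots\wedge e_{a_r}$ with $a_1<\cdots<a_r$ are orthonormal.
Let $\iota_a$ be the adjoint of $\alpha\mapsto e_a\wedge\alpha$. For
$T\in\Alt_d(V)$ put
\[ T_a:=\iota_aT \quad\text{and}\quad T_{ab}:=\iota_b\iota_aT=-T_{ba}. \]
In coordinates, these tensors arise from $T$ by fixing the first index or
the first two indices. The proof revolves around the tensors
\[ Z_{ab}:=\sum_{p,q}(T_{ap}|T_{bq})\;e_p\wedge T_q\ \in\Alt_d(V). \]
For $\xi\in\Alt_d(V)$ let $Z_\xi:V\to V$ be the linear map whose matrix
has $(a,b)$-entry $(Z_{ab}|\xi)$.

Over both fields we impose the quartic equations
\begin{equation}\label{eq:Cen}
Z_\xi,\ Z_\xi^*\in\Cen(T)\qquad\text{for all }\xi.
\end{equation}
Over $\CC$ we add the cubic equations
\begin{equation}\label{eq:Wedge}
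\sum_a e_a\wedge Z_{ab}=0\qquad\text{for all }b,
\end{equation}
and over $\RR$ we add instead the quadratic equations
\begin{gather}
\sum_{p,q}T_{pq}\otimes(e_p\wedge T_q)=0,\label{eq:J1}\\
(T_{ap}|T_{bq})-(T_{bp}|T_{aq})=(T_{ab}|T_{pq})
\qquad\text{for all }a,b,p,q.\label{eq:J2}
\end{gather}
Call $T$ {\em admissible} if it satisfies the equations for its field. In
each of the sums above, a basis vector that is summed over enters once
linearly and once semilinearly. Hence neither the maps $Z_\xi$ nor
admissibility depend on the orthonormal basis.

\begin{lm}\label{lm:Sum}
If $T$ splits as $T'+T''$, then $T$ is admissible if and only if both
$T'\in\Alt_d(V')$ and $T''\in\Alt_d(V'')$ are.
\end{lm}

\begin{proof}
Use a basis adapted to $V'\oplus V''$. Then $T_{ap}$ equals $T'_{ap}$ if
both indices belong to $V'$, equals $T''_{ap}$ if both belong to $V''$,
and is zero otherwise. Since $d\geq3$, we have
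$\Alt_{d-2}(V')\perp\Alt_{d-2}(V'')$. So $(T_{ap}|T_{bq})$ vanishes unless
all four indices belong to the same summand, and the array $(Z_{ab})$ is
block diagonal, its blocks being the arrays of $T'$ and $T''$. Each of
\eqref{eq:Wedge}--\eqref{eq:J2} therefore separates into the same
condition on $T'$ and on $T''$. So does \eqref{eq:Cen}, because a block
diagonal map $X'\oplus X''$ lies in $\Cen(T)$ exactly when
$X'\in\Cen(T')$ and $X''\in\Cen(T'')$.
\end{proof}

\begin{lm}\label{lm:Alt}
If $T$ is alternatingly odeco/udeco, then it is admissible.
\end{lm}

\begin{proof}
Zero tensors are admissible, so by Lemma~\ref{lm:Sum} we may assume that
$n=d$ and $T=\lambda\,e_1\wedge\cdots\wedge e_d$. Then
\[ (T_{ap}|T_{bq})=|\lambda|^2(\delta_{ab}\delta_{pq}-\delta_{aq}\delta_{pb})
\quad\text{and}\quad e_p\wedge T_q=\delta_{pq}T. \]
These formulas give \eqref{eq:J1} and \eqref{eq:J2}, as well as
$Z_{ab}=(d-1)|\lambda|^2\delta_{ab}T$. So every $Z_\xi$ is scalar, and
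\eqref{eq:Cen} holds. Finally, \eqref{eq:Wedge} holds since
$\Alt_{d+1}(V)=\{0\}$.
\end{proof}

The quadrics enter the converse only through the next lemma.

\begin{lm}\label{lm:Real}
Over $\RR$, equations \eqref{eq:J1} and \eqref{eq:J2} imply that all
$Z_\xi$ are self-adjoint and that \eqref{eq:Wedge} holds.
\end{lm}

\begin{proof}
By \eqref{eq:J1}, the tensors
$Y_{ab}:=\sum_{p,q}(T_{ab}|T_{pq})\,e_p\wedge T_q$ are zero. By
\eqref{eq:J2}, $Z_{ab}-Z_{ba}=Y_{ab}=0$. By \eqref{eq:J2} with $b$ and $p$
interchanged,
\[ \sum_ae_a\wedge Z_{ab}
=\sum_{a,p,q}\big((T_{ab}|T_{pq})-(T_{pb}|T_{aq})\big)\,
e_a\wedge e_p\wedge T_q
=2\sum_ae_a\wedge Y_{ab}=0.\qedhere \]
\end{proof}

\begin{prop}\label{prop:Alt}
Conversely to Lemma~\ref{lm:Alt}, every admissible $T$ is alternatingly
odeco/udeco.
\end{prop}

\begin{proof}
By Lemma~\ref{lm:Sum} and induction on $n$, we may assume that $T$ is
nonzero and does not split. Then every $Z_\xi$ is scalar. Indeed, by
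\eqref{eq:Cen} we can apply Lemma~\ref{lm:Schur} over $\CC$ to
$Z_\xi+Z_\xi^*$ and $\sqrt{-1}\,(Z_\xi-Z_\xi^*)$, and over $\RR$, by
Lemma~\ref{lm:Real}, to $Z_\xi$ itself. As $\xi$ is arbitrary, there is an
$S\in\Alt_d(V)$ with
\[ Z_{ab}=\delta_{ab}S\qquad\text{for all }a,b. \]

To see that $S\neq0$ we take the trace. The operator
$\sum_ae_a\wedge\iota_a$ is multiplication by $d-1$ on $\Alt_{d-1}(V)$, so
$\sum_a(T_{ap}|T_{aq})=\sum_a(\iota_aT_p|\iota_aT_q)=(d-1)(T_p|T_q)$.
Also $(e_p\wedge T_q|T)=(T_q|T_p)$. Hence
\[ n\,(S|T)=\sum_a(Z_{aa}|T)=(d-1)\sum_{p,q}|(T_p|T_q)|^2>0. \]

Now \eqref{eq:Wedge}, which holds over both fields by
Lemma~\ref{lm:Real}, says that $e_b\wedge S=0$ for all $b$. So a monomial
that occurs in $S$ contains every $e_b$. This forces $n=d$, and $T$ is a
multiple of $e_1\wedge\cdots\wedge e_d$.
\end{proof}

\begin{proof}[Proof of the Main Theorem for alternating tensors]
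By Lemma~\ref{lm:Alt} and Proposition~\ref{prop:Alt}, the alternatingly
odeco/udeco tensors are exactly the admissible ones. The $Z_{ab}$ are
cubic in $T$ and the condition $X\in\Cen(T)$ is bilinear in $X$ and $T$.
So \eqref{eq:Cen}, with $\xi$ running through a basis, has degree $4$,
while \eqref{eq:Wedge} has degree $3$ and \eqref{eq:J1}, \eqref{eq:J2}
have degree $2$.
\end{proof}

\section{Tensors of order three}\label{sec:Three}

The proof of the Main Theorem is complete. We now show that for $d=3$ it
also yields the characterisations by algebra identities given in
\cite{BDHR}. The product of two vectors is the vector obtained by
contracting $T$ with both; over $\CC$ it is semilinear in each argument.

\subsection{Ordinary and symmetric three-tensors}

Let $A,B,C\in\cS_2$ be the contractions of $T\in V_1\otimes V_2\otimes V_3$
with $x,x',x''\in V_3$. Multiplication by $x$ sends $y\in V_2$ to
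$A\bar y$ and $y\in V_1$ to $A^T\bar y$. Over $\RR$, condition
\eqref{eq:R} therefore says that $(x\cdot y)\cdot x'=x\cdot(y\cdot x')$
for $y$ in $V_1$ or $V_2$. This is {\em partial associativity}. Over $\CC$
we have $x\cdot(x'\cdot(x''\cdot y))=AB^*C\bar y$ for $y\in V_2$, so
\eqref{eq:C} says that
\[ x\cdot(x'\cdot(x''\cdot y))=x''\cdot(x'\cdot(x\cdot y)). \]
This is the first identity of {\em partial semi-associativity}. The same
holds with the three spaces permuted. For symmetric $T$, with all vectors
in $V$, the two identities become {\em associativity} and the first
identity of {\em semi-associativity}. By Section~\ref{sec:Arbitrary} these
identities characterise decomposability, and the remaining
semi-associativity identities of \cite{BDHR} are not needed.

\subsection{Alternating three-tensors}

For $T\in\Alt_3(V)$ we write the product as a bracket, so that
$[x,y]_c=\sum_{a,b}t_{abc}\bar x_a\bar y_b$. The form
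$\tau(x,y,z):=([x,y]|z)$ is alternating. With $\cyc$ denoting the sum over
the cyclic permutations of $u,v,w$, consider the identities
\begin{align}
[x,[[x,y],[x,u]]]&=0,\label{eq:X1}\\
\cyc\,[x,[u,[x,[v,w]]]]&=0.\label{eq:X2}
\end{align}
Here \eqref{eq:X1} is the {\em first cross product identity} of
\cite{BDHR}, and \eqref{eq:X2} is the special case of their {\em second
cross product identity} in which the first two variables are equal.

\begin{prop}\label{prop:Three}
Over $\RR$, the tensor $T$ is alternatingly odeco if and only if the
Jacobi identity and \eqref{eq:X1} hold. Over $\CC$, it is alternatingly
udeco if and only if \eqref{eq:X1} and \eqref{eq:X2} hold.
\end{prop}

\begin{proof}
We translate admissibility into the language of the bracket, using
\[ Z_{ab}=\sum_{p,q,r}t_{apr}\bar t_{bqr}\,e_p\wedge T_q
\quad\text{and}\quad
(e_p\wedge T_q|u\wedge v\wedge w)=\cyc\bar u_p\,[v,w]_q. \]
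The left-hand side of \eqref{eq:Wedge} equals
$2\sum_{q,r}\bar t_{bqr}\,T_r\wedge T_q$, which is always zero because
two-forms commute. Over $\RR$, pairing \eqref{eq:J1} with
$u\wedge v\wedge w$ gives $\cyc[u,[v,w]]=0$, while \eqref{eq:J2} is the
$q$-th coordinate of
$[[e_a,e_p],e_b]-[[e_b,e_p],e_a]=[[e_a,e_b],e_p]$. So each of these is the
Jacobi identity.

In \eqref{eq:Cen} it suffices to take $\xi=u\wedge v\wedge w$, and then
\[ Z_\xi x=\cyc\,[u,[x,[v,w]]]. \]
A map $X$ lies in $\Cen(T)$ if and only if $[X^*x,y]=[x,X^*y]$ for all
$x,y$, that is, if and only if $[X^*x,x]=0$ for all $x$. So the condition
that all $Z_\xi^*$ lie in $\Cen(T)$ is exactly \eqref{eq:X2}.

Next we show that \eqref{eq:X1} implies $Z_\xi\in\Cen(T)$. Abbreviate
$\tau([x,y],[z,u],[v,w])$ to $\langle xy,zu,vw\rangle$. Taking the inner
product with $v$ shows that \eqref{eq:X1} is equivalent to
\begin{equation}\label{eq:X1b}
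\langle xy,xu,xv\rangle=0.
\end{equation}
Likewise
\[ ([Z_\xi^*x,x]|y)=(Z_\xi[x,y]|x)=-\overline G,\qquad\text{where }
G:=\cyc\langle xy,xu,vw\rangle. \]
Differentiating \eqref{eq:X1b} with respect to $x$ in the direction $w$
and summing cyclically gives $\cyc\langle wy,xu,xv\rangle=2G$.
Differentiating $\langle xw,xu,xv\rangle=0$ with respect to $x$ in the
direction $y$ gives $\cyc\langle yw,xu,xv\rangle=0$. Hence $G=0$, as
required.

So the stated identities make $T$ admissible, where over $\RR$ we use that
$Z_\xi^*=Z_\xi$ by Lemma~\ref{lm:Real}. Proposition~\ref{prop:Alt} shows
that they are sufficient. The necessity of the Jacobi identity and of
\eqref{eq:X2} follows from Lemma~\ref{lm:Alt}. Finally, it is enough to
check \eqref{eq:X1b} on a single term of a decomposition, so for
$\dim V=3$ and $x\neq 0$. There the three brackets lie in the plane
$x^\perp$, on which $\tau$ vanishes.
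\end{proof}

\section{Concluding remarks}\label{sec:Concluding}

If $T=\sum_iT^{(i)}$ is an alternating orthogonal decomposition and $P_i$
is the orthogonal projection onto the $d$-space of $T^{(i)}$, then the
proofs of Lemmas~\ref{lm:Sum} and~\ref{lm:Alt} show that
\[ Z_\xi=(d-1)\sum_i\|T^{(i)}\|^2\,(T^{(i)}|\xi)\,P_i. \]
So the $Z_\xi$ span the same space as the $P_i$. This explains why the
spectral theorem is enough, and it also shows that the decomposition is
unique.

We leave two questions open. First, over $\CC$, is one of the two
conditions in \eqref{eq:Cen} redundant? In particular, does \eqref{eq:X1}
alone characterise alternatingly udeco three-tensors? Second, our
arguments rely on positivity and are purely set-theoretic. They do not
address the question, raised in \cite{BDHR}, of finding generators for the
ideals of these varieties.

\end{document}
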